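\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rmq}[Thm]{Remark}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}\newcommand{\e}{\mathbf e}
\newcommand{\p}{\mathfrak p}\newcommand{\q}{\mathfrak q}
\newcommand{\one}{\mathbf 1}
\newcommand{\leg}[2]{\bigl(\tfrac{#1}{#2}\bigr)}
\def\la{\lambda}\def\eps{\varepsilon}\def\ph{\varphi}\def\ol{\overline}

\begin{document}
\title{Self-dual critical functions and Weil numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $\B_d^o$ be the set of $\la$ for which $f*f(2t)=\la f(t)^2$ has a non-zero solution on $\Z/d\Z$, $d$ odd, equal to its conjugate Fourier transform. Benoist proved that it contains the numbers $\sqrt a\pm i\sqrt b\equiv1$ mod $2$ with $a+b=d$. We extend this to pairs of symmetric matrices. We show that every $d$-Weil number has a power $\la^k$ in $\B^o_{d^k}$, and that it has an odd multiple $N\la$ in $\B^o_{N^2d}$ exactly when $\la\equiv1$ mod $2$. For large $d$, the set $\B_d^o$ has at least $d^{(\log d)/6}$ elements. The opposite values $-\sqrt a\pm i\sqrt b$ lie in $\B_d^o$ for almost all of Benoist's pairs $(a,b)$, and are critical for all but finitely many.
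\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{Critical values}

Let $G$ be an abelian group of odd order $d$. Following Benoist \cite{I}, a non-zero function $f:G\to\C$ is \emph{$\la$-critical} if
\[
\textstyle\sum_{s\in G}f(t+s)f(t-s)=\la f(t)^2\quad\text{for all }t\in G.
\]
The number $\la$ is then a \emph{critical value} on $G$, and is called \emph{$d$-critical} if $G=\Z/d\Z$. By \cite[\S2.1]{I}, the critical values on $G$ form a finite Galois stable set, and they satisfy $\la\equiv1$ mod $2$, which means that $\frac{\la-1}2$ is an algebraic integer.

A \emph{$d$-Weil number} is an algebraic integer whose conjugates all have modulus $\sqrt d$. Critical values of this kind are obtained from elliptic curves in \cite{I} and from abelian varieties in \cite{II}.

\subsection{Fourier transform}

We write $e(x)=e^{2i\pi x}$, and $D[x]=D(x,x)$ for any form or pairing $D$. A symmetric non-degenerate pairing $\e:G\times G\to\C^*$ defines a conjugate Fourier transform and a Gauss sum,
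\[
\textstyle\ol{\widehat f}(x)=\frac1{\sqrt d}\sum_{y}\ol{f(y)}\,\e(x,y),
\qquad \gamma(\e)=\sum_x\e[x].
\]
The ratio $\gamma(\e)/\sqrt d$ is a fourth root of unity. Let $\B(G,\e)$ be the set of $\la$ having a $\la$-critical function which is \emph{self-dual}, that is $\ol{\widehat f}=f$. For $G=\Z/d\Z$ and $\e(x,y)=e(qxy/d)$ we denote this set by $\B_d(q)$. It depends only on the unit $q$ modulo squares. The sets studied in \cite{III} are $\B_d^o=\B_d(1)$ and $\B_d=\bigcup_q\B_d(q)$.

Call a pair of positive integers $(a,b)$ \emph{good} if $d=a+b$ is odd and $a\equiv\frac{(d+1)^2}4$ mod $4$. The main theorem of \cite{III} says that $\sqrt a\pm i\sqrt b\in\B_d^o$ for all good pairs. It is the case $g=1$ of our first result, with $B$ the one of $a$, $b$ which is divisible by $4$.

\begin{Thm}\label{thmmat}
Let $A$, $B$ be symmetric integral matrices of size $g$ such that $D=A+B$ has odd determinant and $B[x]\in4\Z$ for all $x\in\Z^g$. Assume that, in suitable real coordinates,
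\begin{equation}\label{eqang}\textstyle
D[x]=\sum_j\eps_jx_j^2,\qquad B[x]=\sum_j\eps_j\sin^2\!\theta_j\;x_j^2,
\end{equation}
where $0<|\theta_j|<\frac\pi2$ and $\eps_j$ is the sign of $\theta_j$. Let $G=\Z^g/D\Z^g$ and $\e(x,y)=e({}^txD^{-1}y)$. Then $\la=\ol{\gamma(\e)}\,e^{i(\theta_1+\dots+\theta_g)}$ and $\ol\la$ belong to $\B(G,\e)$.
\end{Thm}

Condition \eqref{eqang} always holds when $A$ and $B$ are positive definite.

An element of $\B_d^o$ which lies in a CM field is a $d$-Weil number \cite[Lemma 4.5]{III}, and is $\equiv1$ mod $2$. Our main result is the converse, up to an odd integer factor.

\begin{Thm}\label{thmweil}
Let $d$ be odd and let $\la$ be any $d$-Weil number.\\
$(i)$ One has $\la^k\in\B^o_{d^k}$ for infinitely many $k\geq1$.\\
$(ii)$ There is an odd $N\geq1$ with $N\la\in\B^o_{N^2d}$ if and only if $\la\equiv1$ {\rm mod} $2$.
\end{Thm}

\begin{Rmq}
For $d\geq17$, neither $k$ nor $N$ can be bounded in terms of $d$. Indeed, an interval of length $>4$ contains infinitely many full sets of conjugate algebraic integers \cite{Rob}. If all conjugates of the algebraic integer $n$ lie between $\frac14(\sqrt d-1)^2$ and $\frac14(\sqrt d+1)^2$, the roots of $\la^2-(d+1-4n)\la+d$ are $d$-Weil numbers $\equiv1$ mod $2$. So there are infinitely many such numbers, while each group has finitely many critical values.
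\end{Rmq}

The families in \cite{III}, including Gauss and Jacobi sums, provide $O(d)$ elements of $\B_d^o$. There are many more.

\begin{Thm}\label{thmcount}
For every large odd $d$, one has $|\B_d^o|\geq d^{(\log d)/6}$.
\end{Thm}

The last result concerns the sign of $\sqrt a$ in Benoist's theorem. For a prime $p\nmid d$, define $\eps(p)$ as the Kronecker symbol $\leg{-b}p$ if $p\,|\,a$, and $\leg ap$ if $p\,|\,b$. Extend $\eps$ multiplicatively.

\begin{Thm}\label{thmsign}
Let $(a,b)$ denote a good pair and $d=a+b$.\\
$(i)$ If $n\geq1$ is a squarefree divisor of $ab$ prime to $d$, the values $\eps(n)(\sqrt a\pm i\sqrt b)$ belong to $\B_d(n)\cap\B_d(-n)$.\\
$(ii)$ The proportion of good pairs with $d\leq x$ for which all four values $\pm\sqrt a\pm i\sqrt b$ belong to $\B_d^o$ tends to $1$ as $x\to\infty$.\\
$(iii)$ For all but finitely many good pairs, these four values are $d$-critical.
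\end{Thm}

Part $(iii)$ answers \cite[Question 2.11]{I} for large $d$, without the assumption $d\not\equiv2$ mod $3$ made there. By \cite[Cor.~3.5]{I}, Jacobi theta functions miss infinitely many of these values, for instance all the $-1\pm i\sqrt b$.

We do not determine $\B_d^o$ for a given $d$. In particular, we do not know whether $(ii)$ has infinitely many exceptions, and we have not computed the exceptions to $(iii)$.

\subsection{Examples}

\noindent$\star$ With $A=\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)$ and $B=\left(\begin{smallmatrix}4&2\\2&8\end{smallmatrix}\right)$, one gets $1-2\sqrt7\pm2i\sqrt{3+\sqrt7}\in\B^o_{41}$.

\noindent$\star$ Theorem \ref{thmsign}$(i)$ explains several entries of the tables of \cite{III}. With $n=2$, it gives $-2\pm i\sqrt3\in\B_7^o$, $-\sqrt5\pm2i\in\B_9^o$ and $-\sqrt5\pm2i\sqrt2\in\B_{13}(2)$. With $n=3$, it gives $-2\sqrt2\pm i\sqrt3\in\B^o_{11}$ and $-3\pm2i\in\B^o_{13}$.

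\noindent$\star$ By the same tables, $(1,4)$ and $(4,7)$ are exceptions to Theorem \ref{thmsign}$(iii)$.

\subsection{Organization}

Section \ref{sectheta} builds self-dual critical functions from local data and proves Theorem \ref{thmmat}. Section \ref{secpol} attaches such data to polynomials and proves Theorem \ref{thmcount}. Sections \ref{secweil} and \ref{secsign} prove Theorems \ref{thmweil} and \ref{thmsign}.

The use of theta functions with complex multiplication is due to Benoist, and our functions are adelic variants of those of \cite{II}. What is added here is the control of self-duality, of the pairing and of the sign. The operators we use come from the Weil representation \cite{Weil}.

\section{Theta series as self-dual functions}\label{sectheta}

\begin{quotation}
The aim of this section is Proposition \ref{proglo}, on which all the theorems rest.
\end{quotation}

\subsection{Reinterpreting self-duality}

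The values of $\e$ have odd order, so their powers with exponent in $\Z[\frac12]$ make sense.

\begin{Lem}\label{lemreal}
Let $h\neq0$ be a function on $G$, and set
\[
\textstyle H_\pm(x)=\sum_yh(x+y)h(x-y)\,\e[y]^{\pm2}.
\]
If $H_+=\kappa H_-$, then $\la=\kappa\,\ol{\gamma(\e)}$ is critical on $G$. If moreover $h$ is real, then $\la\in\B(G,\e)$. If instead $\ol{h(x)}=h(-x)$, then $\ol\la\in\B(G,\e)$.
\end{Lem}

\begin{proof}
Let $f=h^\sharp$, where $h^\sharp(t)=\sum_xh(x)\,\e[t]^{-1/2}\e(t,x)^2\e[x]^{-1}$. This transform is invertible, and $f(t+s)f(t-s)$ is equal to
\[
\textstyle\sum_{x,y}h(x+y)h(x-y)\;\e[t]^{-1}\e(t,x)^4\e[x]^{-2}\;\e[s-2y]^{-1}\e[y]^2.
\]
The product of the last two factors is $\e[y]^{-2}$ at $s=0$, and its sum over $s$ is $\ol{\gamma(\e)}\,\e[y]^2$. Hence $f$ is $\la$-critical.

Completing the square gives $\ol{\widehat f}=c\,(\ol h)^\sharp$, where $c=d^{-1/2}\sum_y\e[y]^{1/2}$ has modulus $1$. If $h$ is real, a multiple of $f$ is therefore self-dual. In the other case $\ol{\widehat f}(t)=cf(-t)$, and a multiple of $\ol f$ is self-dual.
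\end{proof}

\subsection{Local factors}

Let $X$ be a $\Q$-vector space of dimension $g$, with a non-degenerate symmetric form $D$ and a self-adjoint endomorphism $w$. Set $B(x,y)=D(wx,y)$ and assume \eqref{eqang}. The $D$-dual of a lattice $L$ is denoted by $L^*$.

Let $\psi_\infty(x)=e(-x)$, and let $\psi_p$ be the character of $\Q_p/\Z_p$ equal to $e(x)$ on $\Z[\frac1p]$. The product of the $\psi_v$ is trivial on $\Q$. On the Schwartz--Bruhat space of $X_v=X\otimes\Q_v$, let $M$ be the multiplication by $\psi_v(2D[y])$. Let $T$ be the Fourier multiplier which multiplies the character $y\mapsto\psi_v(2D(\eta,y))$, of \emph{frequency} $\eta$, by $\psi_v(-B[\eta])$. We will use the unitary operator
\[
R=M^{-1}TM^{-1}.
\]

\begin{Def}
A non-zero Schwartz--Bruhat function $\phi$ on $X_v$ is a \emph{local factor with multiplier} $\kappa$ if all the functions $F_x:y\mapsto\phi(x+y)\phi(x-y)$ satisfy $RF_x=\kappa F_x$. It is \emph{real} if $\phi$ is real valued and even.
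\end{Def}

On an orthogonal sum of $w$-stable subspaces, a tensor product of local factors is a local factor, and the multipliers multiply.

\begin{Lem}\label{lemloc}
$a)$ For $z\in\C^g$, the function $\exp\sum_j(-2\pi|\cot\theta_j|\,x_j^2+z_jx_j)$ is a local factor on $X_\infty$ with multiplier $e^{i(\theta_1+\dots+\theta_g)}$.\\
$b)$ Let $L\subset X_p$ be a lattice such that $B[\eta]\in4\Z_p$ on $L^*$. Then $T$ fixes the $L$-periodic functions. If moreover $L\subset L^*$, then $\one_L$ is a real local factor with multiplier $1$.\\
$c)$ Let $p$ be odd, $X_p=\Q_p$ and $D[y]=\beta wy^2$ with $\beta^{-1}\in\Z_p$. Let $\nu\in\Z_p^*$ satisfy $\beta(\nu+\nu^{-1}-2+4w)\in\Z_p$. Then $\psi_p(\frac\beta4(\nu-\nu^{-1})y^2)\one_{\Z_p}$ is a local factor with multiplier $\leg\nu p^{v_p(\beta)}$. It is real when $\nu=\pm1$.
\end{Lem}

\begin{proof}
$a)$ We may assume $g=1$. The Gaussians $\Phi_\tau=\psi_\infty(\tau D[y])$ satisfy $T\Phi_\tau=(1+w\tau)^{-1/2}\Phi_{\tau/(1+w\tau)}$, with the principal square root. Each $F_x$ is a multiple of $\Phi_{\tau_0}$ with $\tau_0=-2i\cot\theta$. For $\tau=\tau_0-2$, one has $1+w\tau=e^{-2i\theta}$ and $\tau/(1+w\tau)=\tau_0+2$. So $R\Phi_{\tau_0}=e^{i\theta}\Phi_{\tau_0}$.

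$b)$ The frequencies of an $L$-periodic function lie in $\frac12L^*$, where $B[\eta]\in\Z_p$. A non-zero $F_x$ is equal to $\one_{x+L}$ with $2x\in L$. If $L\subset L^*$, the operator $M$ multiplies it by $\psi_p(2D[x])=\pm1$.

$c)$ Each $F_x$ is a multiple of $F=\psi_p(\frac\beta2(\nu-\nu^{-1})y^2)\one_{\Z_p}$. By the assumption on $\nu$,
\[
M^{-1}F=\psi_p(\beta(\nu-1)y^2)\one_{\Z_p},\qquad MF=\psi_p(\beta(1-\nu^{-1})y^2)\one_{\Z_p}.
\]
The operator $T$ is the convolution by $c\,\psi_p(\beta y^2)$ for some constant $c$. It fixes $\one_{\Z_p}$ by $b)$, so $c^{-1}=\int_{\Z_p}\psi_p(\beta y^2)dy$. Now
\[
\textstyle TM^{-1}F(x)=c\int_{\Z_p}\psi_p\bigl(\beta(x^2-2xy+\nu y^2)\bigr)dy.
\]
Translating $y$ by $\beta^{-1}\Z_p$ shows that this vanishes for $x\notin\Z_p$. For $x\in\Z_p$ it equals $MF(x)$ times $c\int_{\Z_p}\psi_p(\beta\nu y^2)dy$. This ratio of Gauss sums is $\leg\nu p^{v_p(\beta)}$.
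\end{proof}

\subsection{The Poisson formula}

\begin{Prop}\label{proglo}
Let $S$ be a finite set of odd primes. For $p\in S$, let $L_p\subset X_p$ be a lattice such that $B$ is integral on $L_p^*$. Set
\[
\textstyle G=\prod_{p\in S}L_p/(L_p\cap L_p^*),\qquad\e(x,y)=\prod_{p\in S}\psi_p(D(x,y)).
\]
For each prime $p\notin S$, let $\phi_p$ be a local factor with multiplier $\kappa_p$. Assume that, for some lattice $L\subset X$, one has $\phi_p=\one_{L\otimes\Z_p}$ for almost all $p$. Then
\[
\textstyle\la=\ol{\gamma(\e)}\;e^{i(\theta_1+\dots+\theta_g)}\prod_{p\notin S}\kappa_p
\]
is critical on $G$. If all the $\phi_p$ are real, then $\la$ and $\ol\la$ belong to $\B(G,\e)$.
\end{Prop}

\begin{proof}
Let $\phi$ be the product of the $\phi_p$ and of the factor of Lemma \ref{lemloc}$.a$, with parameter $z$. Let $\kappa$ be the product of their multipliers. View each $t\in G$ as a subset of $L_S=\prod_{p\in S}L_p$, and set
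\[
\textstyle h_z(t)=\sum_{x\in X}\one_t(x)\,\phi(x).
\]
Since the primes in $S$ are odd, the sums of Lemma \ref{lemreal} are
\[
\textstyle H_\pm(t)=\sum_{x\in X}\one_t(x)\sum_{y\in X}\Phi_x^\pm(y),
\]
where $\Phi_x^\pm(y)=(M^{\pm1}\one_{L_S})(y)\,\phi(x+y)\phi(x-y)$ is a Schwartz--Bruhat function on the adelic points of $X$. The tensor product of the operators $R$ sends $\Phi_x^+$ to $\kappa\Phi_x^-$, because $T\one_{L_p}=\one_{L_p}$ for $p\in S$. On the other hand, the sum over $X$ is invariant under the adelic operator $M$, and under $T$ by the Poisson formula. Hence $H_+=\kappa H_-$.

Since $X$ is dense in its finite adelic points, $z\mapsto h_z(0)$ is a non-zero Fourier series on $i\R^g$. This function is entire, so it does not vanish identically on $\R^g$ either. When the $\phi_p$ are real, $h_z$ is real for $z\in\R^g$, and $\ol{h_z(t)}=h_z(-t)$ for $z\in i\R^g$. We conclude by Lemma \ref{lemreal}.
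\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmat}]
Take $X=\Q^g$, $w=D^{-1}B$, $L=D^{-1}\Z^g$, so that $L^*=\Z^g$. Let $S$ be the set of prime divisors of $\det D$, and use Lemma \ref{lemloc}$.b$ at all other primes.
\end{proof}

\section{Polynomials and cyclic groups}\label{secpol}

\begin{quotation}
In this section we construct local data for which $(G,\e)$ is $\Z/d\Z$ with its standard pairing.
\end{quotation}

Let $P=a_0x^g+\dots+a_g\in\Z[x]$ have odd leading coefficient $a_0=d>0$, and $g$ distinct roots $w_j$ in $(0,1)$. Let $X=\Q[x]/(P)$, and let $w$ be the class of $x$. We use the forms
\[
D_\xi(u,v)={\rm Tr}(\xi uv),\qquad\xi\in X^*.
\]
They satisfy \eqref{eqang}, where $\sin^2\theta_j=w_j$ and $\theta_j$ has the sign of $\xi$ at $w_j$. Up to isomorphism, $(X_v,D_\xi,w)$ depends only on the class of $\xi$ modulo squares of $X_v^*$. We set $\ell(u)={\rm Tr}(u/P'(w))$. By Euler's formulas, $\ell(w^i)=0$ for $0\le i<g-1$ and $\ell(w^{g-1})=1/d$.

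\subsection{The odd primes}

The lattices in the next proof are the classical modules attached to a binary form, see \cite{Wood}.

\begin{Lem}\label{lemodd}
Let $D(u,v)=\ell(uv)$ if $g$ is odd, and $D(u,v)=\ell(wuv)$ if $g$ is even. There is a lattice $L\subset X$ such that $B$ is integral on $L^*$, and $L/(L\cap L^*)$ is cyclic of order $d$, generated by an element $u$ with $D[u]=1/d$.
\end{Lem}

\begin{proof}
Set $H_i=a_0w^i+\dots+a_i$. Then $H_{g-1},\dots,H_0$ is the basis dual to $1,\dots,w^{g-1}$ for $\ell(uv)$. For $0\leq j\leq g$, let $L_j$ be the lattice with basis $1,\dots,w^{j-1},H_j,\dots,H_{g-1}$. For $j<g$, the group $L_{j+1}/L_j$ is cyclic of order $d$, generated by $w^j$. Since $wH_i=H_{i+1}-a_{i+1}$, one has $wL_j\subset L_{j+1}$.

The lattice $L_j$ contains all the $H_i$. So its dual for $\ell(uv)$ consists of the integral polynomials $\sum c_iH_i$ of degree $<g$ with $c_i\in\Z$ for $i\geq g-j$. This dual is $L_{g-j}$.

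If $g=2k+1$, take $L=L_{k+1}$ and $u=w^k$, so that $L^*=L_k$. If $g=2k$, take $L=L_k$ and $u=w^{k-1}$. Then $L^*=w^{-1}L$, and $w$ identifies $L/(L\cap L^*)$ with $L_{k+1}/L_k$. In both cases $wL^*\subset L$, so $B$ is integral on $L^*$.
\end{proof}

\subsection{The prime $2$}

A polynomial of $\Z_2[x]$ is \emph{admissible} if it is congruent modulo $4$ to
\[
\pm\bigl(U^2+x(1-x)V^2\bigr)\quad\text{for some }U,V\in\Z_2[x].
\]
The expression in brackets is the norm of $U+V\sqrt{x^2-x}$, so products of admissible polynomials are admissible. The polynomials $x$ and $1-x$ are admissible. The lattice $\Lambda$ below plays the role of the theta structure of level $2$ in \cite{II}.

\begin{Lem}\label{lemtwo}
If $P$ is admissible and $D(u,v)=\ell(uv)$, there is a real local factor on $X_2$ whose multiplier is a root of unity of $2$-power order.
\end{Lem}

\begin{proof}
\emph{First step: Heisenberg operators.} For $u=(x,\eta)\in X_2\oplus X_2$, set $W(u)\Phi(y)=\psi_2(D(\eta,2y+x))\,\Phi(y+x)$. One has
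\[
W(u)W(u')=\psi_2(\omega(u,u'))W(u+u'),\qquad\omega(u,u')=D(x,\eta')-D(x',\eta),
\]
\[
M^{-1}W(x,\eta)M=W(x,\eta+2x),\qquad TW(x,\eta)T^{-1}=W(x-w\eta,\eta).
\]
Let $\sigma(x,\eta)=(-\frac12w\eta,\,2(1-w)x)$, so that $\sigma^2=w^2-w$. With $z=\sigma-w$ and $\nu=1+2z$, these formulas give $RW(u)R^{-1}=W(\nu u)$.

\emph{Second step: a lattice.} On the algebra $X_2[\sigma]$, let the bar denote the conjugation $\sigma\mapsto-\sigma$, and set $\pi(r+s\sigma)=\ell(s)$. One has $z\ol z=w$ and $\nu=-z/\ol z$. The map $\iota:y\mapsto yz^{-1}\cdot(0,1)$ is a bijection from $X_2[\sigma]$ onto $X_2\oplus X_2$. Writing $J(x,\eta)=(x,-\eta)$, one computes
\[
\omega(\iota y,\iota y')=\tfrac12\pi(\ol yy'),\qquad J\iota(y)=\iota(\nu\ol y).
\]
The form $\pi(\ol yy')$ is unimodular on $\mathcal O=\Z_2[w,\sigma]$. Let $Q=U(w)+V(w)\sigma$ and $I=2\mathcal O+Q\mathcal O$. One has $\ol I=I$ and $Q\ol Q\in4\Z_2[w]$. Hence $\ol yy'\in2\mathcal O$ and $y\ol y\in4\Z_2[w]$ for all $y,y'\in I$.

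Modulo $2$, one has $w=z^2$ and $\mathcal O/2\mathcal O=\mathbb F_2[z]/(P(z)^2)$. The polynomial $U(z^2)+V(z^2)(z+z^2)$ of $\mathbb F_2[z]$ has square $P(z^2)$, so it equals $P(z)$. Thus $I$ has index $2^g$ in $\mathcal O$.

It follows that $\Lambda=\iota(I)$ is self-dual for $\omega$, is stable under $z$, $\nu^{\pm1}$ and $J$, and satisfies $\omega(u,zu)\in2\Z_2$ for all $u\in\Lambda$.

\emph{Third step: the fixed functions.} Let $L$ be the projection of $\Lambda$ on the first coordinate. By self-duality, $\Lambda$ meets $0\oplus X_2$ in $L^*$, and a basis $(x_i)$ of $L$ has lifts $(x_i,\eta_i)\in\Lambda$ such that $D(\eta_i,x_j)$ is a symmetric matrix. Let $\mu$ be the bilinear form with this matrix. The space $E$ of functions fixed by $W(\Lambda)$ has the basis
\[
\psi_2(-\mu[y])\,\one_{y_0+L},\qquad y_0\in\tfrac12L/L.
\]
It is irreducible under $W(\frac12\Lambda)$: the operators $W(0,\eta)$, $\eta\in\frac12L^*$, act on these lines by distinct characters, and the other operators permute the lines transitively. The operator $R$ preserves $E$. For $u\in\Lambda$,
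\[
RW(\tfrac u2)R^{-1}=W(\tfrac u2+zu)=W(\tfrac u2)W(zu),
\]
which is equal to $W(\frac u2)$ on $E$. By Schur's lemma, $R$ acts on $E$ by a scalar $\kappa$, and $\kappa\ol\kappa=1$. This scalar is computed by Fourier transforms on finite $2$-groups, so it lies in some $\Z[\frac12,e(2^{-n})]$. The field $\Q(e(2^{-n}))$ has only one prime above $2$. So $\kappa$ is a unit, and is a root of unity by Kronecker's theorem.

\emph{Last step: reality.} Since $J\Lambda=\Lambda$, the form $2\mu$ is integral on $L$. Over $\mathbb F_2$, the diagonal of a symmetric matrix lies in its image. So there is $x_0\in\frac12L$ such that $\mu[y]\equiv\mu[x_0]$ mod $\Z_2$ on $x_0+L$. The function
\[
\phi(y)=\psi_2\bigl(\tfrac12(\mu[x_0]-\mu[y])\bigr)\,\one_{x_0+L}(y)
\]
is real and even, and all its products $F_x$ belong to $E$.
\end{proof}

\begin{Prop}\label{propol}
Assume that $P$ is admissible and that $g$ is odd. Write its roots as $\sin^2t_j$ with $0<t_1<\dots<t_g<\frac\pi2$. Then there is a root of unity $\zeta$ of $2$-power order such that
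\[
\la_P=\zeta\sqrt d\;e^{i(t_1-t_2+\dots+t_g)}
\]
and $\ol{\la_P}$ belong to $\B_d^o$.
\end{Prop}

\begin{proof}
Apply Proposition \ref{proglo} with $D=\ell(uv)$ and $S$ the set of prime divisors of $d$. Use Lemmas \ref{lemodd} and \ref{lemloc}$.b$ at odd primes, and Lemma \ref{lemtwo} at $2$. The signs of the $P'(w_j)$ are $+,-,\dots,+$.
\end{proof}

\subsection{Proof of Theorem \ref{thmcount}}

Let $g$ be an odd integer at distance at most $1$ from $\log d/\log16$. For $d$ large, there are two distinct primes $r,r'\nmid d$ with $g<r,r'\leq(\log d)^2$. Let $C$ be the monic Chebyshev polynomial of degree $g$ for $[0,1]$. It takes alternately the values $\pm2\cdot4^{-g}$ at $g+1$ points of this interval.

Consider the polynomials $P=dx^g+\cdots\in\Z[x]$ whose other coefficients are within $d4^{-g}/g$ of those of $dC$, which are irreducible modulo $r'$, and which satisfy
\[
P\equiv dx^g\bmod4,\qquad P\equiv d\,(x-r)(x-2)(x-3)\cdots(x-g)\bmod r^2.
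\]
They are irreducible and admissible, and they have $g$ distinct roots in $(0,1)$. Their number is at least $d^{(1/2-o(1))g}$.

One has $\la_P^2=\zeta^2d\,\rho_1\cdots\rho_g$ with $\rho_j=1-2w_j\pm2\sqrt{w_j^2-w_j}$. So $\la_P^2$ has at most $2^gg!$ conjugates over the field $F$ generated by the roots of unity of $2$-power order.

Embed $\ol\Q$ in $\ol\Q_r$. All the $w_j$ lie in $\Z_r$. One of the numbers $w_j^2-w_j$ has valuation $1$, and the others are units. Hence some element $s$ of the inertia group inverts one $\rho_j$ and fixes the other ones. It also fixes $F$, so that $\la_P^2/s(\la_P^2)=\rho_j^2$. This ratio determines $\{w_j,1-w_j\}$, and hence leaves at most two choices for $P$.

The fibers of $P\mapsto\la_P$ therefore have at most $2^{g+1}g!=d^{o(g)}$ elements. Since $2\log16<6$, the theorem follows. \qed

\section{Weil numbers}\label{secweil}

\begin{quotation}
In this section we prove Theorem \ref{thmweil}. We use the fact that the classical Gauss sum $\gamma_d$, equal to $\sqrt d$ or $i\sqrt d$, lies in $\B_d^o$ \cite[Lemma 4.1]{III}.
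\end{quotation}

\subsection{Powers of Weil numbers}

\begin{Lem}\label{lempow}
Let $d$ be odd. Let $\eta_1,\dots,\eta_g$ be algebraic numbers of modulus $1$ such that the set of the $\eta_j^{\pm1}$ is Galois stable. Assume that no $\eta_j$ and no $\eta_i\eta_j^{\pm1}$ with $i\neq j$ is a root of unity, and that $\sum_j|v(\eta_j)|\leq v(d)$ for every non-archimedean valuation $v$.

Then there is $n_0\ge1$ such that, for all positive multiples $n$ of $n_0$,
\[
\textstyle d^n\prod_js_j\eta_j^n\in\B^o_{d^{2n}},\quad\text{where $s_j$ is the sign of ${\rm Re}(\eta_j^n)$.}
\]
\end{Lem}

\begin{proof}
Write $s_j\eta_j^n=e^{i\theta_j}$ with $0<|\theta_j|<\frac\pi2$. The numbers
\[
w_j=\sin^2\theta_j=-\tfrac14(\eta_j^n-\eta_j^{-n})^2
\]
are distinct, and the Galois group permutes them in a way which does not depend on $n$. So $w=(w_j)$ generates a $\Q$-algebra $X\subset\R^g$ of dimension $g$ which does not depend on $n$. Let $\mathcal O_X$ be its ring of integers.

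By weak approximation, a finite set $\Xi\subset X^*$ represents all the square classes of $\prod_{v|d\infty}X_v^*$. Fix a lattice $L$ on which the forms $D_\xi$, $\xi\in\Xi$, are integral. There is an integer $c$ prime to $d$ with the following property: if $w\in c\,\mathcal O_X[\frac1d]$, then Lemma \ref{lemloc}$.b$ applies to $L\otimes\Z_p$ and $D_\xi$, for all $p\nmid d$ and all $\xi\in\Xi$.

The $\eta_j$ are units outside $d$, so we can choose $n_0$ with $\eta_j^{n_0}\equiv1$ mod $2c$. For $n$ a multiple of $n_0$, one has $w\in c\,\mathcal O_X[\frac1d]$. By the assumption on valuations, $P=d^{2n}\prod_j(x-w_j)$ lies in $\Z[x]$.

Choose $\xi\in\Xi$ which has the signs of the $\theta_j$, and for which $D_\xi$ is, at each $p\,|\,d$, in the class of the form attached to $P$ by Lemma \ref{lemodd}. In Proposition \ref{proglo}, the group is then $\Z/d^{2n}\Z$ with its standard pairing, the Gauss sum is $d^n$, and all the $\kappa_p$ are equal to $1$.
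\end{proof}

\begin{proof}[Proof of Theorem \ref{thmweil}$(i)$]
We factor a power of $\la/\ol\la$ along prime ideals, an idea which goes back to Honda \cite{Honda}. Let $F$ be a Galois CM field containing $\la$, with class number $h_0$ and with $h_1$ roots of unity. Set $h=h_0h_1$. Let $\mathcal P$ be the set of primes $\p\,|\,d$ of $F$ with $\p\neq\ol\p$. For $\p\in\mathcal P$, set $u_\p=(\pi/\ol\pi)^{h_1}$, where $\pi$ generates $\p^{h_0}$. A unit of $F$ of modulus $1$ is a root of unity. Hence $u_\p$ does not depend on $\pi$, the map $\p\mapsto u_\p$ is Galois equivariant, and
\[
\textstyle(\la/\ol\la)^h=\prod_{\p\in\mathcal P}u_\p^{v_\p(\la)}.
\]
If $\mathcal P$ is empty, the powers $\la^{2hn}=d^{hn}$ are Gauss sums and we are done.

Otherwise, fix an integer $K$ larger than all the $2v_\p(d)$, and choose one prime in each pair $\{\p,\ol\p\}$. For each chosen $\p$, take
\[
u_\p^{i},\ u_\p^{K-i}\ \text{ for }1\leq i\leq v_\p(\la),\qquad
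u_\p^{-i},\ u_\p^{i-K}\ \text{ for }v_\p(\la)<i\leq v_\p(d).
\]
These numbers $\eta_j$ satisfy the assumptions of Lemma \ref{lempow}, with $d^{hK}$ in place of $d$. Since $v_\p(d)=v_\p(\la)+v_{\ol\p}(\la)$, their product is $(\la/\ol\la)^{hK}$. By the pigeonhole principle, all the $s_j$ are positive for infinitely many multiples $n$ of $n_0$. For these $n$, the lemma gives $\la^k\in\B^o_{d^k}$ with $k=2hKn$.
\end{proof}

\subsection{Changing the sign}

\begin{Lem}\label{lemneg}
If $\la\in\B^o_d$, there is an odd $N\ge1$ such that $-N\la\in\B^o_{N^2d}$.
\end{Lem}

\begin{proof}
Choose a prime $r\equiv1$ mod $4d$, write $r=\pi\ol\pi$ in $\Z[i]$, and let $\eta=\pi/\ol\pi$. Apply Lemma \ref{lempow} to $\eta,\eta^2,\eta^{-3}$, with $r^6$ in place of $d$. Choose $n$ so that $\eta^n$ has argument in $(\frac\pi6,\frac\pi4)$. The signs are $+,+,-$, so that $-N\in\B^o_{N^2}$ with $N=r^{6n}$.

The standard pairing of $\Z/N^2d\Z$ splits as the product of $e(N^2xx'/d)$ on $\Z/d\Z$ and of $e(dyy'/N^2)$ on $\Z/N^2\Z$. Since $d$ is a square modulo $r$, both are isomorphic to the standard pairings. It remains to take the tensor product of the two self-dual critical functions.
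\end{proof}

\subsection{Multiples of Weil numbers}

We will use the following identity, for $\alpha=\sqrt d\cos\ph$ and $m=\sqrt d\cos\ph_0$:
\begin{equation}\label{eqquad}
d\bigl(x-\sin^2\tfrac{\ph+\ph_0}2\bigr)\bigl(x-\sin^2\tfrac{\ph-\ph_0}2\bigr)
=\bigl(mx+\tfrac{\alpha-m}2\bigr)^2+(m^2-d)\,x(1-x).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmweil}$(ii)$]
If $N\la$ is critical, then $\la\equiv N\la\equiv1$ mod $2$. Conversely, assume $\la\equiv1$ mod $2$. If $\la^2$ is real, then $\la=\pm\gamma_d$, and Lemma \ref{lemneg} suffices. Otherwise, after replacing $\la$ by one of $\pm\la,\pm\ol\la$, we have $\la=\sqrt d\,e^{i\ph_1}$ with $0<\ph_1<\frac\pi2$.

We will construct a monic admissible polynomial $P_0\in\Z_{(2)}[x]$ of odd degree, with distinct roots $\sin^2t_j$, for which the alternating sum of the $t_j$ is $\ph_1$. This is enough. Indeed, choose $N$ odd with $N^2dP_0\in\Z[x]$. By Proposition \ref{propol}, $\zeta N\la$ and its conjugate lie in $\B^o_{N^2d}$. This forces $\zeta\equiv1$ mod $2$, hence $\zeta=\pm1$. Lemma \ref{lemneg} then gives the result for all four numbers $\pm\la,\pm\ol\la$.

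\emph{The main roots.} Let $\alpha_j=\sqrt d\cos\ph_j$, with $0<\ph_j<\pi$ and $1\leq j\leq n$, be the distinct conjugates of $\alpha_1={\rm Re}\,\la$. Since $|\frac{\la-1}2|^2=\frac14(d+1-2\alpha_1)$ is an algebraic integer, one has $\alpha_j\equiv\frac{d+1}2$ mod $2$. Choose $m\in\Z_{(2)}$ with $m\equiv\frac{d+1}2$ mod $2$ and $m=\sqrt d\cos\ph_0$, where $\ph_0>0$ is small. The intervals
\[
I_j=\bigl[\tfrac{\ph_j-\ph_0}2,\tfrac{\ph_j+\ph_0}2\bigr]
\]
are then disjoint and contained in $(0,\frac\pi2)$. One has $m^2-d\equiv V^2$ mod $4$ with $V=0$ or $1$. The product of the polynomials \eqref{eqquad} for $\alpha=\alpha_1,\dots,\alpha_n$ is therefore congruent modulo $4$ to the norm of
\[
\textstyle\prod_j\bigl(mx+\frac{\alpha_j-m}2+V\sqrt{x^2-x}\bigr).
\]
This last expression has coefficients in $\Z_{(2)}$, so that product is admissible.

\emph{The auxiliary roots.} Since $\cos2\ph_0$ is rational and $\ph_0$ is small, the group $\Gamma=\Z\ph_0+\Z\pi$ is dense in $\R$. We claim that $x-\sin^2t$ is admissible for $t\in\Gamma$. Write $t\equiv\pm k\ph_0$ mod $\pi$ with $k\geq0$, and $(m+\sqrt{m^2-d})^k=r+s\sqrt{m^2-d}$. Then $\cos^2t=r^2/d^k$ and $\sin^2t=s^2(d-m^2)/d^k$. Either $4$ divides $d-m^2$, or $r$ and $s$ have opposite parities. So $\sin^2t\equiv0$ or $1$ mod $4$, which proves the claim.

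Choose $t\in\Gamma$ in the interior of $I_1$. Order $t$ and the endpoints of the $I_j$. Their alternating sum is $\ph_1-t+k\ph_0$, where now $k$ is the number of intervals to the right of $I_1$ minus the number to its left. Adding the endpoints of a new disjoint interval to the right of $I_1$ increases this sum by the length of that interval.

As $\ph_0\to0$, the element $t-k\ph_0$ of $\Gamma$ tends to $\frac{\ph_1}2$, while the free length to the right of $I_1$ tends to $\frac\pi2-\frac{\ph_1}2>\frac{\ph_1}2$. For $\ph_0$ small, we can thus add finitely many disjoint intervals with endpoints in $\Gamma$ and total length exactly $t-k\ph_0$. The angles so obtained define $P_0$.
\end{proof}

\section{The opposite values}\label{secsign}

\begin{quotation}
In this last section we prove the three parts of Theorem \ref{thmsign}.
\end{quotation}

Write $\{a,b\}=\{c,c'\}$ with $c$ odd and $4\,|\,c'$. One has $c=a$ if and only if $d\equiv1$ mod $4$.

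\subsection{Twisting by a divisor}

Write $n=n_1n_2$ with $n_1|\,c$ and $n_2|\,c'$. Take $X=\Q$, $L=\Z$, $w=c'/d$ and $D[y]=\frac{n_2}{n_1d}\,y^2$. The value of $B$ on a generator of $L^*$ is the integer $\beta^{-1}=n_1c'/n_2$.

The primes dividing $d$ give $G=\Z/d\Z$, with the pairing $e(qxy/d)$ where $q\equiv n_2/n_1$ mod $d$. Its Gauss sum is $\leg nd\gamma_d$. For $p\,|\,n_1$, Lemma \ref{lemloc}$.c$ with $\nu=-1$ gives a real factor with multiplier $\leg{-1}p$. Lemma \ref{lemloc}$.b$ applies at all other primes, except at $p=2$ when $n$ is even and $c'\equiv4$ mod $8$.

In this exceptional case, choose a coordinate on $X_2$ with $D[y]=uy^2/2$, where $u\in\Z_2^*$. Take the real even function $\phi=\psi_2(\frac14y^2-\frac1{16})\one_{\frac12+\Z_2}$. Each $F_x$ is a multiple of $\psi_2(y/2)\one_{\Z_2}$ or of $\one_{\frac12+\Z_2}$. The first function has its frequencies in $\frac12+\Z_2$, so $T$ acts on it by $-1$, while $M$ acts by $1$. On the second one, $T$ acts by $1$ and $M$ by $\pm i$. So $\phi$ is a local factor with multiplier $\kappa_2=-1$. In the other cases $\kappa_2=1$.

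By Proposition \ref{proglo}, the two values
\[
\kappa_2\leg{-1}{n_1}\leg nd\,(\sqrt a\pm i\sqrt b)
\]
lie in $\B_d(n)$. By complex conjugation, they also lie in $\B_d(-n)$.

Let $d^*=\pm d\equiv1$ mod $4$, so that $\leg pd=\leg{d^*}p$. For $p\,|\,n_1$, one has $\leg{-d^*}p=\eps(p)$. For $p\,|\,n_2$, one has $\leg{d^*}p=\eps(p)$, except for $p=2$ in the exceptional case, where the sign is reversed. So the above sign is $\eps(n)$. This proves $(i)$. \qed

\subsection{Almost all pairs}

The number of good pairs with $d\leq x$ is equivalent to $x^2/16$. Consider a pair for which one of the four values is not in $\B_d^o$. By the formula above, $\leg{-1}{n_1}=1$ for every odd $n$ as in $(i)$ which is a square modulo $d$. By linear algebra over $\mathbb F_2$, there is a squarefree $k\,|\,d$ such that $\chi_k=\leg{\cdot}k$ satisfies, for all primes $p\nmid2d$,
\[
\chi_k(p)=\chi_4(p)\ \text{ if }p\,|\,c,\qquad\chi_k(p)=1\ \text{ if }p\,|\,d-c.
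\]
Here $\chi_4$ is the non-trivial character modulo $4$.

Fix $d$ and $k$. The integer $c\leq x$ avoids $\rho(p)=1-\frac12\chi_k(p)(1+\chi_4(p))\leq2$ classes modulo each $p\nmid2d$. By Brun's upper bound sieve \cite[Thm 2.2]{HR}, the number of such $c$ is
\[
\ll x\prod_{p\leq x,\;p\nmid2d}\Bigl(1-\frac{\rho(p)}p\Bigr)\ll\frac{x(\log\log x)^2}{\log x}\,\Lambda_k^{1/2},
\]
where $\Lambda_k=L(s,\chi_k)L(s,\chi_k\chi_4)$ and $s=1+1/\log x$. We have used the estimates $\sum_{p\leq x}\chi(p)/p=\log L(s,\chi)+O(1)$ and $\exp\sum_{p|d}1/p\ll\log\log x$.

One has $\Lambda_1\ll\log x$. We claim that $\sum_{1<k\leq K}\Lambda_k\ll K$, where $k$ is odd and squarefree. By the P\'olya--Vinogradov inequality, each of the two $L$-values is equal to its partial sum over $j\leq K^{2/3}$, up to $O(1)$. Expand the square of this partial sum and add over all odd $k\leq K$. The terms $(j,j')$ with $jj'$ a square contribute $O(K)$. By the same inequality applied to $k\mapsto\leg{jj'}k$, the other terms contribute $O(K^{2/3}\log K)$. This proves the claim, and hence
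\[
\textstyle\sum_{d\leq x}\sum_{k|d}\Lambda_k\ll x\log x.
\]

By the Hardy--Ramanujan theorem, all but $o(x)$ integers $d\leq x$ have at most $(\log x)^{0.8}$ squarefree divisors. Summing over these $d$, the Cauchy--Schwarz inequality gives $\sum_d\sum_{k|d}\Lambda_k^{1/2}\ll x(\log x)^{0.9}$. So there are $o(x^2)$ exceptional pairs. This proves $(ii)$. \qed

\subsection{All large $d$}

If $a$ is not a square, the four values are Galois conjugate, hence critical. So let $a=m^2$ with $m>0$, and $\la=m+i\sqrt b=\sqrt d\,e^{i\ph_0}$. We will construct two opposite critical values $\pm\zeta\la$, where $\zeta$ is a root of unity. As before, $\zeta\equiv1$ mod $2$ then forces $\zeta=\pm1$.

\emph{A real quadratic field.} By \cite[Thm 1.1]{Pol}, for each $\delta>0$ there is $\kappa>0$ such that every non-trivial character $\chi$ of large modulus $q$ has more than $q^\kappa$ primes $p\leq q^{1/(4\sqrt e)+\delta}$ with $\chi(p)\notin\{0,1\}$. Hence there are two distinct odd primes $p,p'\ll b^{1/5}$ with $\leg{-b}p=\leg{-b}{p'}=-1$. They do not divide $d=m^2+b$.

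For $d$ large, there are $\gg d^{1/10}$ integers $\alpha$ with
\[
|\alpha|<\sqrt d,\qquad\alpha\equiv-m\bmod p,\qquad\alpha\equiv m\bmod2p'.
\]
If $b(d-\alpha^2)$ is a square, then $\alpha+\sqrt{\alpha^2-d}$ is an integer of norm $d$ in $\Q(\sqrt{-b})$. The number of such integers is at most $6$ times the number of divisors of $d$. So we can choose $\alpha=\sqrt d\cos\ph$ such that $b(d-\alpha^2)$ is not a square.

Let $P$ be the polynomial \eqref{eqquad}. It is admissible since $-b\equiv0$ or $1$ mod $4$. Its discriminant is $b(d-\alpha^2)$, so $X=\Q[x]/(P)$ is a real quadratic field. By \eqref{eqquad}, the element $bw(1-w)$ is a square in $X$. Moreover $1$ is a simple root of $P$ modulo $p$, and $0$ is a simple root modulo $p'$. They define primes $\p$ and $\p'$ of $X$, with completions $\Q_p$ and $\Q_{p'}$.

\emph{Four forms.} Let $\Sigma$ be the set of places of $X$ which are real or divide $2bd(d-\alpha^2)P(0)P(1)$. For $i,j\in\{0,1\}$, we prescribe the square class of $\xi$ at each place of $\Sigma$:
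\begin{itemize}
\item at the real places, we take the signs for which the two angles in \eqref{eqang} are congruent to $\frac12(\ph_0\pm\ph)$ modulo $\pi$;
\item above $d$ and above $2$, we take the classes of Lemmas \ref{lemodd} and \ref{lemtwo};
\item elsewhere we take a fixed generator of the inverse different, multiplied by $p^i$ at $\p$ and by $p'^j$ at $\p'$.
\end{itemize}
By weak approximation and Dirichlet's theorem for ray classes, there is $\xi\in X^*$ in these classes which is a unit outside $\Sigma$, except at one prime $\q$ of degree one where it has valuation $1$.

The element $1-w$ is a square at $\p'$, and is $b$ times a square at $\p$. Hilbert's reciprocity law for $(\xi,-b)$ and for $(\xi,1-w)$ therefore gives
\[
\leg{-b}{\q}=c_1(-1)^{i+j},\qquad\leg{1-w}{\q}=c_2\leg bp^i,
\]
where the signs $c_1$, $c_2$ do not depend on $(i,j)$. For each $i$, choose $j$ so that the first symbol is $1$. Then $w^2-w$ is a square at $\q$. So there is a unit $\nu$ of $X_\q$ with $\nu+\nu^{-1}=2-4w$, that is $(1+\nu)^2=4\nu(1-w)$.

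\emph{The multipliers.} At $\p$, $\p'$ and $\q$, rescale the coordinate so that $\beta$ has valuation $0$ or $-1$, and apply Lemma \ref{lemloc}$.c$ with the units $-1$, $1$ and $\nu$ respectively. The product of the three multipliers is
\[
\leg{-1}p^i\leg{1-w}{\q}=c_2\leg{-b}p^i=c_2(-1)^i.
\]
At the other primes of $X$ not dividing $2d$, there is a $w$-stable self-dual lattice, and Lemma \ref{lemloc}$.b$ applies. The data at infinity, at $2$ and above $d$ do not depend on $i$. Proposition \ref{proglo} thus gives the two $d$-critical values $(-1)^i\zeta\la$, for $i=0,1$, with the same root of unity $\zeta$. This proves $(iii)$. \qed

\begin{Rmq}
The local factor at $\q$ is not real. This is why the last argument gives critical functions but not self-dual ones.
\end{Rmq}

\end{document}
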